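# Sharp limits on the magnetocaloric effect and origin of nonlinear Arrott plots in flakes of DyCu$_2$ and other Ising-like magnets

Claude

*Autonomous unpublished manuscript*

**Abstract:** Flakes of DyCu$_2$ have been reported to show a magnetic entropy change ($\Delta S_M$) of −4.31 J/kg K at 50 kOe, with nonlinear Arrott plots ascribed to random fields or random anisotropy. We show that, in the Ising limit, these plots determine exactly how much refrigeration capacity (RC) is lost to the random orientation of the grains. For an ideal metamagnet with the parameters of DyCu$_2$, alignment raises the total capacity from 174 to 579 J/kg, and a more than threefold gain persists in finite temperature windows. No Ising ferromagnet with pair exchange can gain as much. This follows from our main theorem: on any lattice, with any exchange disorder and at every temperature and field, the derivatives of $\Delta S_M$ with respect to $H^2$ alternate in sign. The field exponent $n$ of such a ferromagnet never exceeds that of free spins, which is below 2, and this bound is optimal. Antiferromagnetic grains, in contrast, show negative Arrott slopes and unbounded $n$ without any disorder. All results are analytical.

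Keywords: Magnetocaloric effect, refrigeration capacity, Arrott plots, texture and correlation inequalities

PACS: 75.30.Sg, 75.30.Kz, 75.10.Hk and 05.50.+q

**Introduction**

Magnetic refrigeration uses the magnetocaloric effect (MCE) to pump heat without a refrigerant gas. A working material is judged by its isothermal entropy change $\Delta S_M$ and by the area under $-\Delta S_M(T)$, its refrigeration capacity [1]. Both can be improved by crystallographic texture, as found for DyNi$_2$ ribbons [2]. The field dependence is described by the exponent $n=\partial\ln|\Delta S_M|/\partial\ln H$, which has been studied by mean field theory, scaling and simulation [3, 4]. Law *et al.* [5] proposed that a maximum with $n>2$ occurs only at first order transitions, and their test is now widely used alongside the Banerjee test of a negative Arrott slope [6]. It rests on measurements and on the mean field Bean–Rodbell model. We know of no proof that fluctuations or disorder cannot produce $n>2$ in an ordinary ferromagnet.

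Orthorhombic DyCu$_2$ is an Ising-like antiferromagnet with an easy a axis and a field induced transition near 20 kOe. Arora *et al.* [7] found $-\Delta S_M=6.9$ J/kg K in the bulk compound at 45 kOe. Venkat Narayana *et al.* [8] prepared untextured flakes and obtained 4.31 J/kg K at 27 K and an RC of 165.84 J/kg, both at 50 kOe. They attributed the lower peak to the reduced dimension. Following Aharony and Pytte [9], they attributed the nonlinear Arrott plots to random fields or random anisotropy, and they left the theory open.

Our first aim is to find how far the MCE of such flakes can be raised by aligning them, with optimal bounds on the gain. Our second aim is to establish what the Arrott plots and the exponent $n$ reveal about the transition.

Both aims require a new inequality for interacting spins. The closest rigorous results are the concavity of the magnetization, due to Griffiths, Hurst and Sherman [10], and the alternating signs of the zero field cumulants, due to Shlosman [11]. Camia, Jiang and Newman [12] showed that the magnitudes of these cumulants increase with every ferromagnetic coupling. Their corrected proof [13] also uses truncated two and three point functions, and we claim no priority for that strategy. Their theorem fixes the signs of Taylor coefficients at $H=0$. The radius of that series vanishes in the bulk limit at and below the Curie temperature, whereas Theorem 1 below holds at every field.

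We describe a grain by a finite set $V$ of doublets $\sigma_i=\pm1$ in equilibrium, with energy

$$E=-\sum_{\{i,k\}}J_{ik}\sigma_i\sigma_k-H\sum_i\mu_i\sigma_i,\qquad \mu_i\ge0. \tag{1}$$

Here $\mu_i$ is the projection of a moment on the field, and demagnetizing fields are neglected. The geometry and the couplings are arbitrary, so surfaces, vacancies and strained bonds are included.

We call (1) a *ferromagnet* if all $J_{ik}\ge0$. We call a grain *uniaxial* if all its moments have size $\mu$ and share an axis at an angle $\theta$ to the field. Then $\mu_i=\mu|\cos\theta|$, and the $J_{ik}$ may have either sign. A *powder* consists of noninteracting uniaxial grains whose axes are isotropically distributed, independently of their couplings. The subscript $p$ refers to the powder, and $a$ to the same grains aligned with the field.

We begin with the effect of orientation. Let $F$ be the free energy and define

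$$W(T,H)=F(T,0)-F(T,H)=\int_0^HM\,dH'.$$

Then

$$\Delta S_M=\frac{\partial W}{\partial T},\qquad RC=-\int_{T_1}^{T_2}\Delta S_M\,dT=W(T_1,H)-W(T_2,H). \tag{2}$$

In a powder $c=|\cos\theta|$ is uniform on $[0,1]$, so $W_p(T,H)=\int_0^1W_a(T,cH)\,dc$. Multiplying by $H$ and differentiating gives

$$W_a=W_p+HM_p,\qquad \Delta S_a=\frac{\partial(H\Delta S_p)}{\partial H}=(1+n_p)\,\Delta S_p, \tag{3}$$

where the last form requires $\Delta S_p\ne0$. Alignment therefore multiplies the entropy change by exactly $1+n_p$. This averaging step is elementary, and the real problem is to bound the factor.

We next turn to the entropy change itself. Write $D=-\Delta S_M/k_B$ and $u=H^2$. For one free doublet, $D$ equals

$$D_0(x)=x\tanh x-\ln\cosh x,\qquad x=\frac{\mu H}{k_BT}.$$

**Theorem 1.** *Consider any ferromagnet (1), with the $\mu_i$ not all zero, at any $T>0$.*

*(a) For every integer $q\ge1$ and every $u\ge0$,*

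$$(-1)^{q-1}\frac{\partial^qD}{\partial u^q}\ge0. \tag{4}$$

*In particular, $D$ is concave in $H^2$ and $0\le n\le2$.*

*(b) If all $\mu_i\ge\mu>0$, then $D/D_0(x)$ is nonincreasing in $H>0$, and*

$$n\le n_0(x)=\frac{x^2\,\mathrm{sech}^2x}{D_0(x)}<2. \tag{5}$$

*(c) For a powder of ferromagnetic grains and $H>0$,*

$$1\le\frac{\Delta S_a}{\Delta S_p}\le G_0(x)=\frac{xD_0(x)}{\int_0^xD_0(z)\,dz}<3. \tag{6}$$

*Free doublets attain $n_0$ and $G_0$ at every field and temperature.*

**Proof.** Put $K_{ik}=J_{ik}/k_BT$ and $a_i=\mu_i/k_BT$, and write $\langle X;Y\rangle=\langle XY\rangle-\langle X\rangle\langle Y\rangle$. For $C\subseteq V$, let $Z_{V\setminus C}$ and $\langle\cdot\rangle_{V\setminus C}$ be the partition function and the average after deleting the spins in $C$. Define

$$r_C=Z_{V\setminus C}/Z_V>0,\qquad Z_\emptyset=1.$$

*Step 1: two cluster identities.* There are numbers $y_C(i,j)\ge0$, independent of $H$, such that

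$$\langle\sigma_i;\sigma_j\rangle=\sum_{C\ni i,j}y_C(i,j)\,r_C^2 \tag{7}$$

and, for $i\ne k$,

$$\langle\sigma_i\sigma_k;\sigma_j\rangle=\sum_{C\ni i,j,\ C\not\ni k}y_C(i,j)\,r_C^2\,\langle\sigma_k\rangle_{V\setminus C}+(i\leftrightarrow k). \tag{8}$$

Identities of this kind are known from the random current method [10, 14]. We derive them directly.

Take two independent copies $\sigma,\sigma'$, with joint average $\mathbb E$. Set $s=(\sigma+\sigma')/2$ and $d=(\sigma-\sigma')/2$. Since $\sigma_i\sigma_k-\sigma_i'\sigma_k'=2(d_is_k+s_id_k)$, we have

$$\langle\sigma_i;\sigma_j\rangle=2\mathbb E[d_id_j],\qquad \langle\sigma_i\sigma_k;\sigma_j\rangle=2\mathbb E[d_id_js_k]+2\mathbb E[d_kd_js_i].$$

Write the exchange part of the joint Boltzmann weight as $\prod_{\{l,m\}}(1+f_{lm})$, where

$$f_{lm}=e^{K_{lm}(\sigma_l\sigma_m+\sigma_l'\sigma_m')}-1.$$

This factor vanishes unless $\sigma_l\sigma_l'=\sigma_m\sigma_m'$, and in that case it equals $e^{2K_{lm}\sigma_l\sigma_m}-1$. Expand the product as a sum over graphs on $V$, and let $C$ be the connected component of $i$.

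The factor $d_i$ forces $\sigma_i'=-\sigma_i$, and the factors $f_{lm}$ then force $\sigma'=-\sigma$ throughout $C$. The Zeeman energies of the two copies therefore cancel on $C$. If $j\notin C$, reversing both copies on $C$ changes the sign of the term, so these terms sum to zero. If $k\in C$, then $s_k=0$.

Summing over graphs outside $C$ restores two independent copies of $V\setminus C$. They contribute $Z_{V\setminus C}^2$, multiplied by $\langle\sigma_k\rangle_{V\setminus C}$ when $s_k$ is present. This gives (7) and (8), with

$$y_C(i,j)=2\sum_{\Gamma}\ \sum_{\sigma\in\{\pm1\}^C}\sigma_i\sigma_j\prod_{\{l,m\}\in\Gamma}\left(e^{2K_{lm}\sigma_l\sigma_m}-1\right),$$

where $\Gamma$ runs over connected graphs with vertex set $C$. Expanding the exponentials gives spin monomials with nonnegative coefficients. Each monomial sums to $0$ or $2^{|C|}$, so $y_C(i,j)\ge0$.

*Step 2: a formula for $r_C$.* Multiply every coupling with an end in $C$ by $\lambda\in[0,1]$, and denote the resulting average by $\langle\cdot\rangle_\lambda$. At $\lambda=0$ the spins in $C$ are free. Integrating $\partial_\lambda\ln Z$ gives

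$$-\ln r_C=\sum_{i\in C}\ln(2\cosh a_iH)+\sum_{\{l,m\}\cap C\ne\emptyset}K_{lm}\int_0^1\langle\sigma_l\sigma_m\rangle_\lambda\,d\lambda. \tag{9}$$

Every system appearing here is again a ferromagnet.

*Step 3: induction on the order of the derivative.* Call a smooth function $f(u)$ on $[0,\infty)$ *$N$-monotone* if $(-1)^qf^{(q)}\ge0$ for $0\le q\le N$. This property is preserved by sums, positive integrals and rescalings $u\to c^2u$. By the Leibniz rule it is also preserved by products.

Moreover, if $g'$ is $N$-monotone, then $f=e^{-g}$ is $(N+1)$-monotone. To see this, note that $f$ is $0$-monotone. If it is $q$-monotone with $q\le N$, then so is $-f'=g'f$, which makes $f$ $(q+1)$-monotone.

All functions to which we apply these rules are even and analytic in $H$, hence smooth in $u\ge0$. We claim that every $r_C$ of every ferromagnet is $N$-monotone for all $N$. The case $N=0$ is clear. Assume the claim for some $N$.

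By (7), the local susceptibility $\chi_k=\partial_H\langle\sigma_k\rangle=\sum_ja_j\langle\sigma_k;\sigma_j\rangle$ is $N$-monotone. Since $\langle\sigma_k\rangle=0$ at $H=0$, so is

$$\frac{\langle\sigma_k\rangle}{H}=\int_0^1\chi_k(c^2u)\,dc. \tag{10}$$

This holds for every ferromagnet, including $V\setminus C$. Equation (8) then shows that

$$\partial_u\langle\sigma_i\sigma_k\rangle=\frac1{2H}\sum_ja_j\langle\sigma_i\sigma_k;\sigma_j\rangle$$

is $N$-monotone in every ferromagnet. The product formula for $\cosh$ gives

$$\partial_u\ln\cosh(a\sqrt u)=\sum_{m\ge0}\frac{a^2}{a^2u+(m+\tfrac12)^2\pi^2},$$

which is monotone of every order. By (9), $\partial_u(-\ln r_C)$ is therefore $N$-monotone, and so $r_C$ is $(N+1)$-monotone. This proves the claim. It also shows that (10) is monotone of every order.

*Step 4: the entropy.* We have

$$S/k_B=\ln Z_V-\sum_{\{i,k\}}K_{ik}\langle\sigma_i\sigma_k\rangle-H\sum_ia_i\langle\sigma_i\rangle.$$

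Since $\partial_H\ln Z_V=\sum_ia_i\langle\sigma_i\rangle$, differentiation gives

$$\partial_HD=H\sum_{i,j}a_ia_j\langle\sigma_i;\sigma_j\rangle+\sum_{\{i,k\}}K_{ik}\sum_ja_j\langle\sigma_i\sigma_k;\sigma_j\rangle.$$

Inserting (7) and (8),

$$\frac{\partial D}{\partial u}=\frac12\sum_{C\ne\emptyset}r_C^2\sum_{i,j\in C}y_C(i,j)\,a_j\left[a_i+\sum_{k\notin C}K_{ik}\frac{\langle\sigma_k\rangle_{V\setminus C}}{H}\right]. \tag{11}$$

By Step 3 the right side is monotone of every order, which is (4). Concavity and $D(0)=0$ give $0\le u\,\partial_uD\le D$, that is, $0\le n\le2$. This proves (a).

*Step 5: the optimal constants.* Suppose $a_iH\ge x$ for all $i$. The pair correlations in (9) are nondecreasing in $H$ by Step 3. For nonempty $C$, the difference $\sum_{i\in C}\ln\cosh a_iH-\ln\cosh x$ is also nondecreasing. Hence $r_C\cosh x$ is nonincreasing.

The bracket in (11) is nonnegative and nonincreasing, so $\cosh^2x\;\partial_uD$ is nonincreasing. Because $\partial_uD_0$ is a constant multiple of $\mathrm{sech}^2x$, the ratio $\rho=\partial_uD/\partial_uD_0$ is nonincreasing.

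Now $D/D_0$ is the average of $\rho$ over $[0,u]$ with weight $dD_0$. It is therefore nonincreasing and at least $\rho(u)$, which gives $n\le n_0$. Also $D_0(x)=\int_0^xz\,\mathrm{sech}^2z\,dz>\tfrac12x^2\,\mathrm{sech}^2x$, so $n_0<2$. This proves (b).

For aligned grains and $0<c<1$, parts (a) and (b) give

$$1\ge\frac{D_a(cH)}{D_a(H)}\ge\frac{D_0(cx)}{D_0(x)}>c^2.$$

Integration over $c$ proves (c). If all $J_{ik}=0$ and $\mu_i=\mu$, then $D=|V|D_0$, and both upper bounds are attained. ∎

The bounds do not depend on the size of the grain. The monotonicity of $D/D_0$ thus survives disorder averages and any bulk limit in which the entropy per spin converges. The theorem also covers a random anisotropy model in which ferromagnetically coupled moments are locked to random axes within 45° of the field, since any two such axes have a nonnegative scalar product.

As an illustration, take the Dy$^{3+}$ moment $\mu=10\,\mu_B$ at 27 K and 50 kOe, so that $x=1.24$. Then $n_0=1.04$ and $G_0=2.38$. Free doublets with the molar mass of DyCu$_2$ give 5.1 J/kg K as a powder and 12.1 J/kg K when aligned. This benchmark omits exchange, but it shows that orientation alone can matter more than the reported difference between flakes and bulk.

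We now consider the refrigeration capacity. Since $M_p$ increases with $H$, an Arrott isotherm ($M_p^2$ vs. $H/M_p$) has a negative slope exactly where $M_p/H$ increases. We measure this backward bending by

$$A(T)=\int_0^Hh^2\,\frac{\partial}{\partial h}\!\left(\frac{M_p(T,h)}{h}\right)dh, \tag{12}$$

with $A(0)$ understood as a limit. At $T=0$ the aligned magnetization is a staircase, with steps of height $m_\ell>0$ at fields $H_\ell\ge0$.

**Theorem 2.** *For every powder, whatever the signs of its couplings, and every window $[T_1,T_2]$,*

$$RC_a=3\,RC_p+A(T_1)-A(T_2), \tag{13}$$

*and*

$$A(0)=\sum_{H_\ell<H}m_\ell\,\frac{(H-H_\ell)(3H_\ell-H)}{2H}. \tag{14}$$

*(a) Suppose that all $H_\ell$ lie in $(H/3,H)$, and that the Arrott isotherm at $T_2$ has no negative slope up to the field $H$. Then $RC_a\ge3RC_p+A(0)>3RC_p$ on $[0,T_2]$. The inequality $RC_a>3RC_p$ persists for sufficiently small $T_1>0$.*

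*(b) For ferromagnetic grains, $RC_a<3RC_p$ on every window.*

**Proof.** Integration by parts in (12) gives $A=HM_p-2W_p$. By (3) this equals $W_a-3W_p$, and (13) follows from (2). At $T=0$,

$$W_a=\sum_{H_\ell<H}m_\ell(H-H_\ell),\qquad W_p=\sum_{H_\ell<H}m_\ell\frac{(H-H_\ell)^2}{2H}, \tag{15}$$

which gives (14). Under the hypotheses of (a), every term of (14) is positive and $A(T_2)\le0$. Continuity of $W$ at $T=0$ gives the statement for small $T_1$. Part (b) follows by integrating $D_a<3D_p$, from (6), over the window. ∎

For ideal DyCu$_2$ we take $M_s=192.9$ emu/g, corresponding to $10\,\mu_B$ per formula unit, and merge the two metamagnetic steps into one at $H_c=20$ kOe. Since $W\to0$ as $T\to\infty$, the total area under $-\Delta S_M(T)$ is $W(0,H)$, the familiar sum rule [1]. At 50 kOe, (15) gives 174 J/kg for the powder and 579 J/kg for aligned grains. For every hot end allowed in part (a),

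$$RC_a\ge3\,RC_p+57\ \text{J/kg}. \tag{16}$$

These figures are predictions of the Ising description, and no aligned sample has been measured here. Reaching them requires each flake to have a single easy axis.

The reported 165.84 J/kg should not simply be inserted into (16). The milled flakes contain a ferromagnetic fraction [8], which lowers $A(0)$, and real DyCu$_2$ also responds to transverse fields. Equation (13) already allows for a uniaxial ferromagnetic fraction. A linear transverse response adds $\chi_\perp(T)H^2/3$ to $W_p$ and leaves $A$ unchanged. One must then subtract $H^2[\chi_\perp(T_1)-\chi_\perp(T_2)]$ from the right side of (13). This correction vanishes for a constant Van Vleck susceptibility, in which case two powder isotherms determine $RC_a$.

Finally we examine the nature of the transition. A ferromagnet (1) has no negative Arrott slope, as is known from [10] and seen again in (10). Theorem 1 shows that it has no overshoot $n>2$ either. In this class, fluctuations, exchange disorder and finite size can never produce a false first order signal in the test of Law *et al.* Antiferromagnets behave in the opposite way.

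**Theorem 3.** *Consider a powder of identical grains whose zero field ground states all have zero net moment. At every sufficiently low temperature, its Arrott isotherm has a segment of negative slope. At some temperature, $n_p$ is unbounded above as a function of $H$.*

**Proof.** A grain has finitely many states, so its first magnetization step lies at some $H_c>0$. As $T\to0$, the magnetization $M_p=\int_0^1cM_a(T,cH)\,dc$ tends to zero at $H_c/2$ and to a positive value at $2H_c$. Hence $M_p/H$ increases somewhere between these fields at all sufficiently low $T$.

Next fix $0<H_1<H_c$. By (15), $\int_0^\infty\Delta S_p(T,H_1)\,dT=0$, so $\Delta S_p(T_*,H_1)\ge0$ for some $T_*>0$. As $H\to\infty$, $\Delta S_a(T_*,H)$ tends to $-S(T_*,0)<0$, and so does its running mean $\Delta S_p$. Thus $\Delta S_p(T_*,H)$ has a largest zero $H_0\ge H_1$. Since $\ln|\Delta S_p|\to-\infty$ as $H\downarrow H_0$, its derivative with respect to $\ln H$ is unbounded above. ∎

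A divergence of $n$ at a sign change of $\Delta S_M$ is familiar. The theorem shows that both anomalies are unavoidable, even in finite grains with no disorder and no phase transition.

For a single step, (15) gives $M_p=\tfrac12M_s(1-H_c^2/H^2)$ above $H_c$. The jump of the crystal becomes a kink in the powder, a smoothing of the kind used in singular point detection [15]. The Arrott isotherm bends backward until $H=\sqrt3\,H_c$, about 35 kOe for DyCu$_2$, and then turns forward. Nonlinear Arrott plots therefore do not establish random fields or random anisotropy in the flakes, although they do not exclude them.

The order of the field induced transition can instead be read from (3). In the bulk limit $\Delta S_p$ is continuous in $H$. Wherever it is nonzero, an entropy jump $L$ of the crystal produces a jump $L/\Delta S_p$ in $n_p$. The signature of latent heat in an ideal powder is thus a discontinuity of $n_p$.

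In conclusion, the Arrott plots of Ising-like flakes determine the capacity that alignment can recover. For an ideal metamagnet with the parameters of DyCu$_2$, the gain exceeds three. For every Ising ferromagnet with pair exchange it is below three, and free spins set the exact upper limits on both the gain in $\Delta S_M$ and the exponent $n$. Vector spins and magnetoelastic coupling are not covered by these bounds. Magnetization measurements on one batch of DyCu$_2$ flakes, before and after alignment, would test (13) directly.

**References**

1. V. K. Pecharsky and K. A. Gschneidner, Jr., J. Appl. Phys. **90**, 4614 (2001).
2. P. J. Ibarra-Gaytan *et al.*, Appl. Phys. Lett. **103**, 152401 (2013).
3. V. Franco, J. S. Blázquez and A. Conde, Appl. Phys. Lett. **89**, 222512 (2006).
4. C. Romero-Muñiz *et al.*, arXiv:1610.01550 (2016).
5. J. Y. Law *et al.*, Nat. Commun. **9**, 2680 (2018).
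6. B. K. Banerjee, Phys. Lett. **12**, 16 (1964).
7. P. Arora *et al.*, J. Magn. Magn. Mater. **321**, 3278 (2009); values as quoted in [8].
8. M. Venkat Narayana, G. Kotnana and S. Narayana Jammalamadaka, *Magnetocaloric effect and nature of magnetic transition in low dimensional DyCu$_2$*, arXiv preprint (June 2016).
9. A. Aharony and E. Pytte, Phys. Rev. Lett. **45**, 1583 (1980).
10. R. B. Griffiths, C. A. Hurst and S. Sherman, J. Math. Phys. **11**, 790 (1970).
11. S. B. Shlosman, Commun. Math. Phys. **102**, 679 (1986).
12. F. Camia, J. Jiang and C. M. Newman, *Monotonicity of Ursell functions in the Ising model*, arXiv:2207.12247 (2022).
13. F. Camia, J. Jiang and C. M. Newman, erratum to [12], arXiv:2611.09151 (2026).
14. M. Aizenman, Commun. Math. Phys. **86**, 1 (1982); M. Aizenman and R. Fernández, J. Stat. Phys. **44**, 393 (1986).
15. G. Asti and S. Rinaldi, J. Appl. Phys. **45**, 3600 (1974).
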